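\documentclass[11pt,a4paper]{amsart}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{E}}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title{On holomorphic matrices which need three exponential factors}
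\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leiterer and Brudnyi showed that null-homotopic holomorphic matrices on a compact bordered Riemann surface are products of two exponentials. We prove that, for every $n\ge2$, there is a polynomial map $\C^2\to\SL(n,\C)$ which is not a product of two exponentials of entire matrices, and that the Oka principle fails for such products. We also prove that three exponentials suffice in any given dimension if the matrices are large enough. Hence the optimal number for large matrices is three, both for Stein spaces of dimension $d\ge1$ and for commutative Banach algebras of dimension $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cR$ be either the algebra $\mathcal O(X)$ of holomorphic functions on a reduced Stein space $X$, or a commutative unital complex Banach algebra. By the {\bf dimension} of $\cR$ we mean the complex dimension of $X$ in the first case, and the covering dimension of the maximal ideal space in the second. Let $e(n,\cR)$ be the smallest number $k$ such that each null-homotopic\footnote{That is, connected with $I$ by a continuous path in $\GL(n,\cR)$. For $\cR=\mathcal O(X)$, by Grauert's Oka principle, it is equivalent to require that the map $X\to\GL(n,\C)$ be homotopic to $I$ through continuous maps.} matrix in $\GL(n,\cR)$ is a product of $k$ exponentials of matrices from $\Mat(n,\cR)$. On compact bordered Riemann surfaces two exponentials are enough \cite{L,B3}. Our first result shows that this fails in two variables, for every size of the matrices.

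\begin{thm}\label{main}
For each $n\ge2$ there is a polynomial map $A:\C^2\to\SL(n,\C)$ which cannot be written as $A=e^Ee^F$ with holomorphic maps $E,F:\C^2\to\Mat(n,\C)$.

A null-homotopic regular map with this property exists also on each irreducible affine algebraic variety of dimension $\ge2$, and on a plane curve $\Gamma$ which consists of two copies of $\C^*$ crossing at one point.
\end{thm}

For large matrices, one further factor is enough.

\begin{thm}\label{three}
For each $d$ there is a number $n(d)$ such that $e(n,\cR)\le3$ whenever $\cR$ has dimension $\le d$ and $n\ge n(d)$.
\end{thm}

The proof of Theorem \ref{main} rests on the following rigidity of eigenvalues.

\begin{lem}\label{rigid}
Let $Y$ be a connected Riemann surface, $z:Y\to\C^*$ a non-constant proper holomorphic map, and $c\in\C^*$. If $E,F:Y\to\mathfrak{sl}(n,\C)$ are holomorphic and
\[
\rank\Big(e^Ee^F-\frac cz\,I\Big)\le1\quad\text{on }Y,
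\]
then the characteristic polynomials of $E$ and $F$ are constant.
\end{lem}

We apply it to the triangular matrix
\begin{equation}\label{G}
G(z,w)=\frac1z\begin{pmatrix}z^n&w&0\\0&1&0\\0&0&I_{n-2}\end{pmatrix}\in\SL(n,\C),\qquad(z,w)\in\C^*\times\C .
\end{equation}
This matrix also shows that there is no Oka principle for products of two exponentials, and that the obstruction cannot be detected on compact sets.

\begin{thm}\label{oka}
The map $G$ is a product of two exponentials of continuous maps $\C^*\times\C\to\mathfrak{sl}(n,\C)$. On each relatively compact open subset of $\C^*\times\C$, it is a product of two exponentials of holomorphic maps to $\mathfrak{sl}(n,\C)$. But it is not a product of two exponentials of holomorphic maps $\C^*\times\C\to\Mat(n,\C)$.
\end{thm}

So Lemma \ref{rigid} is of no use for Banach algebras. There we find a second obstruction, which is topological, and which again appears in a dimension independent of $n$.

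\begin{thm}\label{banach}
For each $n\ge2$ there are a commutative unital Banach algebra $\mathcal A$ of dimension $3$ and a null-homotopic matrix in $\SL(n,\mathcal A)$ which is not a product of two exponentials of matrices from $\Mat(n,\mathcal A)$. There is also a uniform algebra of dimension $5$ with this property.
\end{thm}

Together, these theorems give the following exact values.

\begin{cor}\label{values}
\begin{itemize}
\item[(i)] If $X$ is $\C^2$, any other irreducible affine surface, or the curve $\Gamma$, then $e(n,\mathcal O(X))=3$ for all $n\ge2$.
\item[(ii)] If $X$ is an irreducible affine variety of dimension $d\ge2$, then $e(n,\mathcal O(X))=3$ for all $n\ge n(d)$.
\item[(iii)] Let $n\ge n(d)$. The maximum of $e(n,\mathcal O(X))$ over the reduced Stein spaces of dimension $\le d$ is $3$ if $d\ge1$. The maximum of $e(n,\mathcal A)$ over the commutative unital Banach algebras of dimension $\le d$ is $3$ if $d\ge3$.
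\end{itemize}
\end{cor}

The problem of finding $e(n,\cR)$ for algebras of holomorphic functions goes back to Mortini and Rupp \cite{MR}. For $n=2$ and the disk algebra, their bound four was lowered to three by Doubtsov and Kutzschebauch \cite{DK}. Kutzschebauch and Studer \cite{KS} then reached the optimal value two, for the disk algebra and for open Riemann surfaces. Leiterer \cite{L} passed to compact bordered Riemann surfaces, and Brudnyi \cite{B3} extended Leiterer's theorem to all $n$. For Stein spaces of dimension one or two, the known bounds were $2\le e(n,\mathcal O(X))\le3$; see Huang, Kutzschebauch and Schott \cite{HKS}. In arbitrary dimension and for large $n$, the known bounds were $2\le e(n,\cR)\le4$; see \cite[Theorem 1.1]{B3} for Banach algebras. The upper bound four comes from the factorization into six unitriangular matrices of Dennis and Vaserstein \cite{DV}. Corollary \ref{values} closes both gaps in the worst case.

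Phillips \cite{P} proved that, for fixed $n\ge2$, the numbers $e(n,C(X))$ are unbounded as $\dim X\to\infty$. Hence some restriction on $n$ is needed in Theorem \ref{three}. His lower bounds give nothing when $n$ is large compared with the dimension. For unitriangular factors, a difference between the continuous and the holomorphic problem was found by Ivarsson and Kutzschebauch \cite{IK2}.

Our number $n(d)$ depends on the non-explicit constants of \cite{IK1} and \cite{B1}. We do not determine $e(n,\cR)$ for $d\ge3$ and $n<n(d)$, and Theorem \ref{main} says nothing about bounded domains.

\section{A criterion for the constancy of an algebroid function}

The next lemma is close in spirit to the estimates for the common zeros of $e^f-1$ and $e^g-1$ in \cite{NWY,LW}. We need it for multi-valued functions, and give a direct proof. It combines two classical tools: the rescaling of Wiman and Valiron near points of maximum modulus, and the auxiliary polynomials which are used to count integer points on transcendental curves (cf.\ \cite{BP}).

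\begin{lem}\label{integer}
Let $f(z,U)$ and $h(z,V)$ be monic polynomials of positive degree in $U$ and $V$, whose coefficients are holomorphic functions of $z\in\C^*$. Suppose there is a constant $C_0$ such that, for all $z\in\C^*$,
\begin{itemize}
\item[(a)] each zero $v$ of $h(z,\cdot)$ satisfies $|v|\le C_0\big(1+\max\{|u|:f(z,u)=0\}\big)$,
\item[(b)] if some positive integer is a zero of $f(z,\cdot)$, then $e^{2\pi iv}=z$ for some zero $v$ of $h(z,\cdot)$.
\end{itemize}
Then $f$ does not depend on $z$.
\end{lem}

\begin{proof}
Assume that $f$ depends on $z$. If $f(\cdot,u)\equiv0$ for some $u\in\C$, we divide $f$ by $U-u$. This preserves the assumption, condition (b), and condition (a) with a larger $C_0$. So we may suppose that
\begin{equation}\label{noconst}
f(\cdot,u)\not\equiv0\quad\text{for each }u\in\C.
\end{equation}
Let $N$ and $N'$ be the degrees of $f$ and $h$. Write
\[
\tilde f(\zeta,U)=f(e^{2\pi i\zeta},U)=U^N+\sum_{k=1}^Nf_k(\zeta)U^{N-k},\qquad
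\tilde h(\zeta,W)=h(e^{2\pi i\zeta},W+\zeta),
\]
and set $\rho=\max_k|f_k|^{1/k}$ and $m(r)=\max_{|\zeta|\le r}\rho(\zeta)$. One of the entire functions $f_k$ is periodic and non-constant, hence transcendental. Therefore $m(r)/r\to\infty$.

We call $(u,w)$ a {\bf pair over} $\zeta$ if $\tilde f(\zeta,u)=\tilde h(\zeta,w)=0$. The zeros of $\tilde f(\zeta,\cdot)$ have modulus $\le2\rho(\zeta)$. So, by (a), there is a constant $C_1$ such that, for large $r$,
\begin{equation}\label{size}
|u|,|w|\le C_1m(r)\quad\text{for all pairs $(u,w)$ over points $\zeta$ with }|\zeta|\le r.
\end{equation}
By (b), if $u$ is a positive integer with $\tilde f(\zeta,u)=0$, then there is an integer $w$ such that $(u,w)$ is a pair over $\zeta$.

{\bf Statement 1.} There are a number $T>0$ and sequences $\zeta_\nu\to\infty$, $M_\nu\to\infty$ and $\delta_\nu>0$, with $(\delta_\nu)$ bounded, such that, for large $\nu$,
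\begin{align}
&\delta_\nu\ge M_\nu^{-1/4},\qquad m\big(|\zeta_\nu|e^{(T+1)\delta_\nu}\big)\le e^{T+2}M_\nu,\label{margin}\\
&\text{each $u\in[M_\nu,2M_\nu]$ is a zero of $\tilde f(\zeta_\nu e^{\delta_\nu t},\cdot)$ for some $t$ with $|t|\le T$.}\label{covered}
\end{align}

{\em Proof of Statement 1.} By the three circles theorem, $\psi(s)=\log m(e^s)$ is convex, and it increases to $\infty$. For large integers $j$, define $s_j$ by $\psi(s_j)=j$. Then the gaps $d_j=s_{j+1}-s_j$ are non-increasing, and $\sum d_j=\infty$.

Fix $\nu\ge2$. As $\sum d_j=\infty$, the sequence $x_j=e^{j/\nu^2}d_j$ is unbounded. There are arbitrarily large $j$ with $x_j\ge1$ and $x_{j+2\nu}\ge x_j$. Indeed, we always have $x_{j+2\nu}\le e^{2/\nu}x_j$, so that otherwise $x_{j+2\nu}\le\max(x_j,e^{2/\nu})$ for all large $j$, and the sequence would be bounded. Take such a $j$, set
\[
\delta_\nu=d_j,\qquad M_\nu=e^{j+\nu},
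\]
and choose $\zeta_\nu$ with $\log|\zeta_\nu|=s_{j+\nu}$ and $\rho(\zeta_\nu)=M_\nu$. Then $\delta_\nu\ge e^{-j/\nu^2}\ge M_\nu^{-1/4}$, and the gaps $d_j,\ldots,d_{j+2\nu}$ lie between $e^{-2/\nu}\delta_\nu$ and $\delta_\nu$. Hence, for each fixed $l\in\Z$, the convex function
\[
\psi_\nu(x)=\psi\big(\log|\zeta_\nu|+\delta_\nu x\big)-\log M_\nu
\]
takes the value $l$ at a point which tends to $l$ as $\nu\to\infty$. By convexity, $\psi_\nu(x)\to x$ locally uniformly on $\R$. This gives \eqref{margin} for any fixed $T$.

The entire function $M_\nu^{-k}f_k(\zeta_\nu e^{\delta_\nu t})$ of $t$ is bounded in modulus by $e^{k\psi_\nu(\rea t)}$. After passing to a subsequence, these functions converge for each $k$. By Liouville's theorem the limit is $\gamma_ke^{kt}$ with a constant $\gamma_k$. Since $\rho(\zeta_\nu)=M_\nu$, not all $\gamma_k$ vanish. Therefore
\[
M_\nu^{-N}\tilde f\big(\zeta_\nu e^{\delta_\nu t},M_\nu x\big)\longrightarrow\prod_{k=1}^N(x-c_ke^t)
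\]
locally uniformly in $(t,x)$, with constants $c_k$ such that $c_1\ne0$. For $x\in[1,2]$, the limit is a non-zero function of $t$ which vanishes at $\log x-\log c_1$. By Hurwitz's theorem and the compactness of $[1,2]$, we obtain \eqref{covered} with $T=|\log c_1|+2$. This proves Statement 1.

Set $D=128NN'+1$, and let $\mathcal P$ be the space of complex polynomials $P(U,W)$ of degree $<D$ in each variable. Denote by $\|P\|$ the largest modulus of a coefficient of $P$. For $P\in\mathcal P$, we consider the entire function
\[
\Phi_P(\zeta)=\prod P(u,w),
\]
where the product is taken over the $NN'$ pairs over $\zeta$, counted with multiplicity. From now on, $\nu$ is large, and we write $M=M_\nu$, $\delta=\delta_\nu$ and $\zeta(t)=\zeta_\nu e^{\delta t}$. The letters $C,c$ denote positive constants independent of $\nu$ and $P$.

{\bf Statement 2.} There is $P\in\mathcal P\setminus\{0\}$ such that $\Phi_P$ has at least $cM^{1/2}$ distinct zeros in the disk $|\zeta|\le|\zeta_\nu|e^{T\delta}$.

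{\em Proof of Statement 2.} For each integer $u\in[M,2M]$, choose $t_u$ as in \eqref{covered}. The disk $|t|\le T$ is covered by $CM^{1/2}$ disks of radius $\eta=M^{-1/4}$ with centers in it. One of them, say with center $t_0$, contains $t_u$ for at least $cM^{1/2}$ integers $u$.

Dividing $P\in\mathcal P$ by the monic polynomials $\tilde f(\zeta(t),U)$ and $\tilde h(\zeta(t),W)$, we get a remainder
\[
\sum_{\alpha<N,\ \beta<N'}P_{\alpha\beta}(t)\,U^\alpha W^\beta,
\]
which has the same value as $P$ at each pair over $\zeta(t)$. The functions $P_{\alpha\beta}$ are entire and depend linearly on $P$. For $|t|\le T+1$, by \eqref{size} and \eqref{margin}, the zeros of both divisors have modulus $\le CM$. Hence
\[
|P_{\alpha\beta}(t)|\le C\|P\|M^{2D}\quad\text{for }|t|\le T+1.
\]
If $\|P\|\le M^D$, all Taylor coefficients of $P_{\alpha\beta}$ at $t_0$ therefore have modulus $\le CM^{3D}$.

There are at least $M^{D^3}$ polynomials in $\mathcal P$ with integer coefficients from $[0,M^D]$. To each of them we assign the first $16D$ Taylor coefficients at $t_0$ of all $P_{\alpha\beta}$. The resulting points of $\C^{16DNN'}$ lie in at most $CM^{128NN'D^2}<M^{D^3}$ cubes of side $M^{-D}$. So two of them lie in the same cube. The difference of the corresponding polynomials is a polynomial $P\ne0$ with integer coefficients and $\|P\|\le M^D$, for which these Taylor coefficients have modulus $\le2M^{-D}$. For $|t-t_0|\le\eta$ it follows that
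\[
|P_{\alpha\beta}(t)|\le CM^{-D}+CM^{3D}\eta^{16D}\le CM^{-D},
\]
and hence $|P(u,w)|\le CM^{N+N'-D}<1$ for all pairs $(u,w)$ over $\zeta(t)$.

Over $\zeta(t_u)$ there is a pair of integers. If $|t_u-t_0|\le\eta$, then $P$ vanishes at this pair, and so $\Phi_P(\zeta(t_u))=0$. One point $\zeta$ arises in this way from at most $N$ integers $u$. This proves Statement 2.

{\bf Statement 3.} For each $P\in\mathcal P\setminus\{0\}$, the function $\Phi_P$ has at most $CM^{1/4}\log M$ zeros in the disk $|\zeta|\le|\zeta_\nu|e^{T\delta}$.

{\em Proof of Statement 3.} First we show that $\Phi_P\not\equiv0$. For $z\in\C^*$, consider the polynomial
\[
Q_z(y)=\prod P(u,v-y),
\]
where $u$ runs over the zeros of $f(z,\cdot)$ and $v$ over those of $h(z,\cdot)$. If $\Phi_P\equiv0$, then $Q_z$ vanishes at the infinitely many $\zeta$ with $e^{2\pi i\zeta}=z$. Hence $Q_z=0$. So, for each $z$, some zero of $f(z,\cdot)$ belongs to the finite set $\{u:P(u,\cdot)\equiv0\}$. This contradicts \eqref{noconst}.

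We may assume that $\|P\|=1$. By compactness of the unit sphere of $\mathcal P$, there is a point $a$ with $|a|\le1$ and $|\Phi_P(a)|\ge c$. Set $r=|\zeta_\nu|e^{(T+1)\delta}\ge2$. By \eqref{size} and \eqref{margin}, $|\Phi_P|\le CM^{2DNN'}$ for $|\zeta|\le r$. For $|b|\le re^{-\delta}$ we have, since $(\delta_\nu)$ is bounded,
\[
1-\bigg|\frac{r(a-b)}{r^2-\bar ba}\bigg|^2=\frac{(r^2-|a|^2)(r^2-|b|^2)}{|r^2-\bar ba|^2}\ge\frac{1-e^{-2\delta}}3\ge c\delta .
\]
Suppose that $\Phi_P$ has $k$ zeros $b$ with $|b|\le re^{-\delta}$. Dividing $\Phi_P$ by the corresponding Blaschke factors and using the maximum principle, we get
\[
c\le|\Phi_P(a)|\le CM^{2DNN'}e^{-c\delta k}.
\]
So $k\le C\delta^{-1}\log M\le CM^{1/4}\log M$. This proves Statement 3.

For large $\nu$, Statements 2 and 3 contradict each other.
\end{proof}

\section{Proof of Lemma \ref{rigid} and Theorems \ref{main} and \ref{oka}}

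{\bf Proof of Lemma \ref{rigid}.} Let $a_j(p)$ and $b_j(p)$, $1\le j\le n$, be the eigenvalues of $E(p)$ and $F(p)$, and fix $\gamma$ with $e^\gamma=c$. The map $z$ is a finite branched covering. For $z_0\in\C^*$, we set
\begin{align*}
f(z_0,U)&=\prod_p\prod_{j\ne k}\Big(U-\frac{a_j(p)-a_k(p)}{2\pi i}\Big)\Big(U-\frac{b_j(p)-b_k(p)}{2\pi i}\Big),\\
h(z_0,V)&=\prod_p\prod_{j,l}\Big(V-\frac{\gamma-a_j(p)-b_l(p)}{2\pi i}\Big),
\end{align*}
where $p$ runs over the fiber of $z$ over $z_0$, with multiplicities. By symmetry, the coefficients of $f$ and $h$ are holomorphic on $\C^*$. As the traces vanish,
\begin{equation}\label{mean}
a_j=\frac1n\sum_k(a_j-a_k),\qquad b_j=\frac1n\sum_k(b_j-b_k).
\end{equation}
This gives condition (a) of Lemma \ref{integer}.

To check (b), suppose that $a_j-a_k\in2\pi i\Z\setminus\{0\}$ at some point $p$. At this point, eigenvectors of $E$ for the distinct eigenvalues $a_j$ and $a_k$ span a plane on which $e^E$ is the multiplication by $e^{a_j}$. The matrix $e^E-\frac cze^{-F}$ has rank $\le1$, so it annihilates a non-zero vector of this plane. Therefore $e^{a_j}$ is an eigenvalue of $\frac cze^{-F}$, which means that $z=e^{\gamma-a_j-b_l}$ for some $l$. If $b_j-b_k\in2\pi i\Z\setminus\{0\}$, we find in the same way that $\frac cze^{-b_j}$ is an eigenvalue of $e^E$, i.e., $z=e^{\gamma-a_l-b_j}$ for some $l$.

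By Lemma \ref{integer}, $f$ does not depend on $z_0$. So, by \eqref{mean}, all eigenvalues of $E$ and $F$ belong to one finite set. Since $Y$ is connected, the characteristic polynomials are constant. \qed

\medskip

Let $\be_1,\ldots,\be_n$ be the standard basis of $\C^n$. The matrix \eqref{G} can be written as
\begin{equation}\label{rankone}
G=\frac1z(I+\be_1\omega)\quad\text{with the row}\quad\omega=(z^n-1,\,w,\,0,\ldots,0).
\end{equation}

\begin{lem}\label{node}
For $\kappa=0,1$, let $Y_\kappa$ be a connected Riemann surface with a non-constant proper holomorphic map $z:Y_\kappa\to\C^*$, and let $p_\kappa\in Y_\kappa$ be a point with $z(p_\kappa)=1$. Then there are no holomorphic maps $E_\kappa,F_\kappa:Y_\kappa\to\Mat(n,\C)$ such that $F_0(p_0)=F_1(p_1)$ and
\[
G\big(z,\kappa(z-1)\big)=e^{E_\kappa}e^{F_\kappa}\quad\text{on }Y_\kappa,\quad\kappa=0,1 .
\]
\end{lem}

\begin{proof}
Assume that such maps exist, and let $E_\kappa^0,F_\kappa^0$ be their trace free parts. Since $\det G=1$, the function $\tr E_\kappa+\tr F_\kappa$ is constant. So
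\[
e^{E_\kappa^0}e^{F^0_\kappa}=c_\kappa G\big(z,\kappa(z-1)\big)
\]
with a constant $c_\kappa\ne0$. By \eqref{rankone} and Lemma \ref{rigid}, the maps
\[
T_\kappa=e^{-F^0_\kappa}\quad\text{and}\quad S_\kappa=G\big(z,\kappa(z-1)\big)T_\kappa=c_\kappa^{-1}e^{E^0_\kappa}
\]
have constant characteristic polynomials. As $G(1,0)=I$, the four matrices $S_\kappa(p_\kappa)$, $T_\kappa(p_\kappa)$ are all equal to one invertible matrix $T_*$. Hence the four characteristic polynomials are equal to one polynomial $\chi$.

Let $\theta$ be a primitive $n$-th root of unity. At a point of $Y_0$ with $z=\theta$ we have $S_0=\theta^{-1}T_0$. So the zeros of $\chi$ are permuted by the multiplication by $\theta$. Since they are different from $0$, it follows that $\chi(\lambda)=\lambda^n-\gamma$ for some $\gamma\ne0$.

In particular, $T_\kappa^n=\gamma I$, and therefore $\adj(\lambda-T_\kappa)=\sum_{j=0}^{n-1}\lambda^{n-1-j}T_\kappa^j$. By \eqref{rankone}, $zS_\kappa=T_\kappa+\be_1\omega T_\kappa$, where $\omega$ is taken at $w=\kappa(z-1)$. Now the formula for the determinant of a rank one perturbation gives
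\[
\lambda^n-z^n\gamma=\det(\lambda-zS_\kappa)=\lambda^n-\gamma-\sum_{j=1}^n\lambda^{n-j}\,\omega T_\kappa^j\be_1 .
\]
Hence $\omega T^j_\kappa\be_1=0$ on $Y_\kappa$ for $1\le j\le n-1$. Dividing this by $z-1$ and passing to the limit at $p_\kappa$, we get
\[
(n,\kappa,0,\ldots,0)\,T_*^j\be_1=0\quad\text{for }\kappa=0,1\text{ and }1\le j\le n-1.
\]
So the $n-1$ vectors $T_*\be_1,\ldots,T_*^{n-1}\be_1$ lie in the $(n-2)$-dimensional space $V$ spanned by $\be_3,\ldots,\be_n$. Take a non-trivial linear relation between them, and multiply it by $T_*^{-k}$, where $k$ is the lowest exponent which occurs in it. This shows that $\be_1\in V$, a contradiction.
\end{proof}

{\bf Proof of Theorem \ref{main}.} Let $\Gamma=\Gamma_0\cup\Gamma_1$, where
\[
\Gamma_\kappa=\big\{(x,y)\in\C^2\,\big\vert\,xy=1+\kappa x(x-1)\big\}.
\]
The function $x$ maps each $\Gamma_\kappa$ isomorphically onto $\C^*$, and $y-1/x=\kappa(x-1)$ on $\Gamma_\kappa$. The two curves meet only at $(1,1)$, where they cross. The polynomial $(xy-1)\big(xy-1-x(x-1)\big)$ vanishes on $\Gamma$ and has the form $1-xx'$ with $x'\in\C[x,y]$. So $x'=1/x$ on $\Gamma$.

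By Whitehead's lemma, a diagonal matrix of determinant one is a product of elementary matrices. Hence $G$ is a product of elementary matrices over $\C[z,z^{-1},w]$. In their off-diagonal entries, we replace $z$, $z^{-1}$ and $w$ by $x$, $x'$ and $y-x'$. We obtain a null-homotopic polynomial map $A:\C^2\to\SL(n,\C)$ with
\[
A=G\big(x,\kappa(x-1)\big)\quad\text{on }\Gamma_\kappa .
\]
By Lemma \ref{node}, $A$ is not a product of two holomorphic exponentials on $\Gamma$, and still less on $\C^2$.

Now let $X$ be an irreducible affine variety of dimension $d\ge2$. By Noether normalization, there is a finite surjective morphism $\pi=(\pi_1,\ldots,\pi_d):X\to\C^d$. Take $p\in X$ with $\pi(p)=(1,1,0,\ldots,0)$. The set $\pi^{-1}(\Gamma_\kappa\times\{0\})$ is defined by $d-1$ equations, and $\pi$ is finite. So all its irreducible components are curves. Let $Y_\kappa$ be the normalization of a component through $p$, and let $p_\kappa\in Y_\kappa$ be a point over $p$. Then $\pi_1$ induces a non-constant proper map $Y_\kappa\to\C^*$. By Lemma \ref{node}, the null-homotopic map $A(\pi_1,\pi_2)$ is not a product of two holomorphic exponentials on $X$. \qed

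\medskip

{\bf Proof of Theorem \ref{oka}.} The last assertion is Lemma \ref{node}, applied to the curves $w=\kappa(z-1)$. For the other two, we use the argument of Brudnyi for triangular matrices \cite{B3}.

Let $\Pi$ be a scalar multiple, with determinant one, of the permutation matrix $\be_1\mapsto\be_2\mapsto\ldots\mapsto\be_n\mapsto\be_1$. It has $n$ distinct eigenvalues, whose logarithms can be chosen with sum zero. So there are $t_0>0$ and a holomorphic map $\Lambda:\{|t|<t_0\}\to\mathfrak{sl}(n,\C)$ with $e^{\Lambda(t)}=\Pi(I+t\be_1\be_2^{\mathrm T})$. For $\Delta=\diag(1,z^{n-1},z^{n-2},\ldots,z)$, we have $\Delta^{-1}\Pi^{-1}\Delta\Pi=G(z,0)$. Let $\varepsilon>0$, $\Theta=\diag(\varepsilon,1,\ldots,1)$ and $t=\varepsilon z^{-n}w$. If $|t|<t_0$, then
\[
\Theta\,G(z,w)\,\Theta^{-1}=G(z,0)(I+t\be_1\be_2^{\mathrm T})=e^{-\Delta^{-1}\Lambda(0)\Delta}\,e^{\Lambda(t)} .
\]
It remains to conjugate by $\Theta^{-1}$. On a relatively compact set, we take for $\varepsilon$ a small constant. On all of $\C^*\times\C$, we take the continuous function $\varepsilon=t_0/(1+|z^{-n}w|)$. \qed

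\section{Proof of Theorem \ref{banach}}

We shall use the {\bf algebraic number of zeros} of a continuous section, with compact zero set, of a complex vector bundle of rank $n$ over an oriented manifold of real dimension $2n$. This integer depends only on the restriction to a neighborhood of the zero set. It does not change under homotopies during which the zeros stay in a compact set. On a closed manifold, it is the top Chern number of the bundle.

Let $B$ be a closed three-dimensional ball, and let $Z$ be the space obtained from $S^1\times S^2$ by identifying $\{1\}\times S^2$ with $\partial B$. Define $A_0:Z\to\SL(n,\C)$ as follows. On $S^1\times S^2$, we set
\[
A_0(z,y)=G(z,0)=\diag(z^{n-1},z^{-1},\ldots,z^{-1}).
\]
On $B$, we take a map which is equal to $I$ on $\partial B$ and represents a non-zero element of $\pi_3(\SL(n,\C))=\pi_3(\GL(n,\C))\cong\Z$.

The map $A_0$ is null-homotopic. Indeed, as $\SL(n,\C)$ is simply connected, $A_0$ is homotopic to the map which is $I$ on $S^1\times S^2$ and $A_0$ on $B$. This map factors through the retraction $Z\to B$ given by $(z,y)\mapsto(1,y)$, and $B$ is contractible.

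Let $H_1,\ldots,H_k$ be a basis of $\mathfrak{sl}(n,\C)$. Let $\mathcal A$ be the Banach algebra of all sums $f_0+\sum_{j=1}^kf_j\epsilon_j$ with $f_j\in C(Z)$, where all products $\epsilon_j\epsilon_l$ are zero. Its maximal ideal space is $Z$. The matrix
\[
A=A_0\exp\Big(\sum_j\epsilon_jH_j\Big)=A_0+\sum_j\epsilon_jA_0H_j
\]
belongs to $\SL(n,\mathcal A)$ and is null-homotopic. Assume that it is a product of two exponentials.

Comparing coefficients, we get continuous maps $E,F:Z\to\Mat(n,\C)$ with $A_0=e^Ee^F$ such that, at each point of $Z$, the image of the differential of the map $(E,F)\mapsto e^Ee^F$ contains $A_0\,\mathfrak{sl}(n,\C)$. With the entire function $\varphi(t)=(e^t-1)/t$, this differential is
\[
(E',F')\longmapsto e^E\big(\varphi(-\ad E)E'+\varphi(\ad F)F'\big)e^F .
\]
So the sum of the images of $\varphi(-\ad E)$ and $\varphi(\ad F)$ contains $\mathfrak{sl}(n,\C)$. Consequently, at each point of $Z$ and for all $Y\in\Mat(n,\C)$,
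\begin{equation}\label{regular}
\varphi(\ad E)Y=\varphi(-\ad F)Y=0\quad\Longrightarrow\quad Y=0 .
\end{equation}
Indeed, such a $Y$ is orthogonal to both images with respect to the trace form. Hence it is scalar, and then $Y=\varphi(\ad E)Y=0$.

On $\partial B=S^2$, the matrix $e^E=e^{-F}$ commutes with $E$ and $F$. Therefore
\[
\varphi(\ad E)[E,F]=(e^{\ad E}-1)F=0,\qquad\varphi(-\ad F)[E,F]=(e^{-\ad F}-1)E=0,
\]
and \eqref{regular} gives $[E,F]=0$ on $\partial B$. So, on $\partial B$, the matrix $N=(E+F)/2\pi i$ satisfies $e^{2\pi iN}=I$. Its eigenspaces $V_m=\ke(N-m)$, $m\in\Z$, form vector bundles over $S^2$. They are invariant under $E$ and $F$, and their direct sum is $\C^n$.

\medskip

{\bf Statement.} All bundles $V_m$ are trivial.

{\em Proof of the Statement.} Let $\PP$ be the projective space of the span of $\be_2,\ldots,\be_n$, and let $\ell$ be its tautological line bundle. The manifold $W=S^2\times\PP\times\C$ has real dimension $2n$. For $\tau\in\R$ and $(y,[x],a)\in W$, we set $b=2\pi i\tau-a$, and we evaluate $E$ and $F$ at $(e^{-2\pi i\tau},y)$. Then $e^Ee^Fx=e^{a+b}x$. Define a section $\sigma$ of $\Hom(\ell,\C^{2n})$ over $\R\times W$, and linear maps $\Psi:\C^{2n}\to\C^n$, by
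\[
\sigma(x)=\big((E-a)x,(F-b)x\big),\qquad\Psi(p,q)=\varphi(a-E)p+\varphi(F-b)q .
\]
Then
\[
\Psi\sigma(x)=(e^{F-b}-e^{a-E})x=e^{-b}e^{-E}(e^Ee^F-e^{a+b})x=0.
\]

At the zeros of $\sigma$, the map $\Psi$ is surjective. For otherwise there is a row $\xi\ne0$ with $\xi\varphi(a-E)=\xi\varphi(F-b)=0$. Since $Ex=ax$ and $Fx=bx$, the matrix $Y=x\xi$ then satisfies
\[
\varphi(\ad E)Y=Y\varphi(a-E)=0,\qquad\varphi(-\ad F)Y=Y\varphi(F-b)=0,
\]
in contradiction to \eqref{regular}.

So, over the open set where $\Psi$ is surjective, $\sigma$ is a section of the bundle $\Hom(\ell,\ke\Psi)$ of rank $n$. At a zero of $\sigma$, the numbers $a$ and $b$ are eigenvalues of $E$ and $F$, which are bounded on $Z$. Hence the zero set of $\sigma$ in $\R\times W$ is compact. The algebraic number of zeros of $\sigma$ on $\{\tau\}\times W$ is therefore independent of $\tau$, and it vanishes for large $\tau$. Thus it vanishes for all $\tau$.

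Now we compute this number for $\tau=m\in\Z$. We may assume that $r=\rank V_m$ satisfies $0<r<n$. For $p\in\C^n$, let $p_j$ be its component in $V_j$, and let $p'=p-p_m$ be its component in $V'=\bigoplus_{j\ne m}V_j$. Where $\Psi$ is surjective, the map
\[
J:\ke\Psi\to\C^n,\qquad J(p,q)=p_m+p'+q',
\]
is an isomorphism. To see this, note that $\Psi$ splits along the spaces $V_j$, and that $F-b=a-E+\kappa_j$ on $V_j$, where $\kappa_j=2\pi i(j-m)$. Let $(p,q)\in\ke\Psi$ and $J(p,q)=0$. On $V_m$, the operator $\varphi(a-E)$ is surjective, hence invertible, and so $q_m=-p_m=0$. For $j\ne m$, we have $q_j=-p_j$ and
\[
\big(\varphi(a-E)-\varphi(a-E+\kappa_j)\big)p_j=0.
\]
Each zero of the entire function
\[
\varphi(t)-\varphi(t+\kappa_j)=\frac{\kappa_j(e^t-1)}{t(t+\kappa_j)}
\]
is a common zero of $\varphi(t)$ and $\varphi(t+\kappa_j)$. Since $\Psi$ is surjective, no such zero is an eigenvalue of $a-E$ on $V_j$. So $p_j=0$. Hence $J$ is injective, and therefore bijective.

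The section
\[
J\sigma(x)=(E-a)x_m+2\pi i(N-m)x'
\]
of $\Hom(\ell,V_m\oplus V')$ is defined by this formula on all of $W$, and it has the same zeros as $\sigma$. We replace $E$ in it by $sE$ and let $s$ go from $1$ to $0$. During this homotopy, the zeros stay in a compact set. Up to a bundle automorphism, we arrive at the section $ax_m+x'$. It extends, without new zeros, to a section of
\[
\big(V_m\otimes\ell^*\otimes\mathcal O(1)\big)\oplus\big(V'\otimes\ell^*\big)\quad\text{over}\quad S^2\times\PP\times\PP^1,
\]
where $\mathcal O(1)$ is the hyperplane bundle of $\PP^1=\C\cup\{\infty\}$. Set $t=c_1(\ell^*)$, $\alpha=c_1(\mathcal O(1))$ and $c=c_1(V_m)=-c_1(V')$. Since $t^{n-1}=\alpha^2=c^2=0$, the top Chern class of this bundle is
\[
\big((t+\alpha)^r+c(t+\alpha)^{r-1}\big)\big(t^{n-r}-ct^{n-r-1}\big)=-c\,\alpha\,t^{n-2}.
\]
As the algebraic number of zeros vanishes, $c=0$. A complex vector bundle over $S^2$ with vanishing first Chern class is trivial. This proves the Statement.

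\medskip

By the Statement, $N=hN_0h^{-1}$ with a constant diagonal integer matrix $N_0$ and a continuous map $h:\partial B\to\GL(n,\C)$. Since $\pi_2(\GL(n,\C))=0$, we can extend $h$, and with it $N$, to $B$. Then
\[
e^{sE}e^{sF}e^{-2\pi isN},\qquad0\le s\le1,
\]
is a homotopy on $B$ from $I$ to $A_0$, which is equal to $I$ on $\partial B$ for all $s$. This contradicts the choice of $A_0$, and proves the first assertion of Theorem \ref{banach}.

For the second, let $K\subseteq\C^k$ be the union of the closed unit disks in the $k$ coordinate axes, and let $\epsilon_j$ now be the coordinate functions. Let $\mathcal A'$ be the uniform algebra of continuous functions on $Z\times K$ which are holomorphic in the interior of each of these disks. Its maximal ideal space is $Z\times K$, which has dimension $5$. Taking the value and the first derivatives at $0\in K$, we get a continuous homomorphism $\mathcal A'\to\mathcal A$. It maps the null-homotopic matrix $A_0\exp(\sum\epsilon_jH_j)\in\SL(n,\mathcal A')$ to $A$. So this matrix is not a product of two exponentials either. \qed

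\section{Proof of Theorem \ref{three} and Corollary \ref{values}}

We first consider an arbitrary commutative ring $R$ with unit whose Bass stable rank is $\le s$. Let $\EL(n,R)$ be the group generated by the elementary matrices. We use the following known facts \cite{V1,V2}.
\begin{itemize}
\item[(V1)] Let $p\ge q+s$, let $a$ be a $q\times q$ matrix and $c$ a $p\times q$ matrix. If $\binom ac$ is left invertible, then $c+ya$ is left invertible for some $p\times q$ matrix $y$.
\item[(V2)] For $p\ge q+s$, the group $\EL(p,R)$ acts transitively on the left invertible $p\times q$ matrices.
\item[(V3)] If $n\ge m\ge s+1$, $g\in\GL(m,R)$ and $\diag(I_{n-m},g)\in\EL(n,R)$, then $g\in\EL(m,R)$.
\end{itemize}
Denote by $\cS_n$ the set of products $l_1u_1l_2u_2$, where $l_1,l_2$ are lower and $u_1,u_2$ are upper unitriangular $n\times n$ matrices over $R$.

\begin{lem}\label{four}
Set $m=s+1$, and suppose that each element of $\EL(m,R)$ is a product of $K$ unitriangular matrices. If $n\ge2Km+s$, then each element of $\EL(n,R)$ is conjugate to an element of $\cS_n$.
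\end{lem}

Statement 1 below is the argument of Tavgen' \cite{T}, and Statements 2 and 4 are of the kind used in \cite{DV}. The saving with respect to \cite{DV} comes from Statement 3. It allows us to move the small remainder of the stable rank reduction into an identity block, without adding factors.

\begin{proof}
For a block decomposition with diagonal blocks of sizes $q$ and $p$, we write $L(y)=\big(\begin{smallmatrix}I&0\\y&I\end{smallmatrix}\big)$ and $U(x)=\big(\begin{smallmatrix}I&x\\0&I\end{smallmatrix}\big)$. A star stands for a block whose value does not matter.

{\bf Statement 1.} If $a\in\cS_q$ and $b\in\cS_p$, then $L(*)U(*)L(*)\diag(a,b)U(*)$ belongs to $\cS_{q+p}$.

{\em Proof of Statement 1.} We have $\diag(a,b)=l_1u_1l_2u_2$ with block diagonal unitriangular factors. Block diagonal matrices normalize the groups $\{L(y)\}$ and $\{U(x)\}$. So the given product has the form
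\[
\big(L(*)l_1\big)\big(U(*)u_1\big)\big(L(*)l_2\big)\big(u_2U(*)\big).
\]

{\bf Statement 2.} If $p\ge q+s$, then each $g\in\GL(q+p,R)$ has the form
\begin{equation}\label{step}
g=L(*)U(*)L(c)\diag(I_q,g')U(*)
\end{equation}
with $g'\in\GL(p,R)$ and a left invertible $c$. Moreover, for $p\ge m$, each $g\in\GL(p,R)$ has the form $\sigma\diag(I_{p-m},g_0)$ with $\sigma\in\cS_p$ and $g_0\in\GL(m,R)$.

{\em Proof of Statement 2.} Let $a$ be the upper left block of $g$. By (V1), there is $y$ such that the lower left block $c$ of $L(y)g$ is left invertible. Choose $x$ with $xc=I-a$. Then the first block column of $U(x)L(y)g$ is $\binom Ic$, which gives \eqref{step}.

The second assertion is trivial for $p=m$. For $p>m$, we apply \eqref{step} with block sizes $1$ and $p-1$. By induction, $g'=\sigma'\diag(I,g_0)$ with $\sigma'\in\cS_{p-1}$. So
\[
g=L(*)U(*)L(*)\diag(1,\sigma')U(*)\cdot\diag(I,g_0),
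\]
and Statement 1 applies.

{\bf Statement 3.} Let $p,q\ge m$, $g'\in\GL(p,R)$ and $g_0\in\GL(m,R)$. Let $\zeta$ be a $p\times q$ matrix of the form $\big(\begin{smallmatrix}*&0\\0&I_m\end{smallmatrix}\big)$, and set $c=g'\zeta$. Then
\[
L(c)\diag(I_q,g')=U(*)L(*)\diag(a,b)U(*),
\]
where $a=\diag(I_{q-m},g_0)$ and $b=g'\diag(I_{p-m},g_0^{-1})$.

{\em Proof of Statement 3.} Let $\eta$ be the $q\times p$ matrix $\big(\begin{smallmatrix}0&0\\0&g_0-I_m\end{smallmatrix}\big)$, and set $\xi=\eta g'^{-1}$. Then $I+\xi c=I+\eta\zeta=a$, and therefore
\[
U(\xi)L(c)=\begin{pmatrix}a&\xi\\c&I\end{pmatrix}=L(ca^{-1})\diag(a,I-ca^{-1}\xi)\,U(a^{-1}\xi).
\]
Multiply this by $U(-\xi)$ from the left and by $\diag(I,g')$ from the right. The claim follows, since
\[
(I-ca^{-1}\xi)g'=g'(I-\zeta a^{-1}\eta)=b.
\]

{\bf Statement 4.} If $g_1,\ldots,g_k\in\cS_m$, then $\diag(I_{(k-1)m},g_1\cdots g_k)\in\cS_{km}$.

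{\em Proof of Statement 4.} This is trivial for $k=1$. For $k>1$, we use Statement 3 with $q=(k-1)m$, $p=m$, $\zeta=(0,I_m)$, $g'=g_1\cdots g_k$ and $g_0=g_2\cdots g_k$. It gives
\[
\diag(I_q,g')=L(-c)U(*)L(*)\diag(a,g_1)U(*),
\]
where $a\in\cS_q$ by induction. It remains to apply Statement 1.

Now let $g\in\EL(n,R)$. Set $q=Km$ and $p=n-q\ge q+s$, and write $g$ in the form \eqref{step}. The matrix $\zeta=g'^{-1}c$ is left invertible. By (V2), there is $h\in\EL(p,R)$ with $h\zeta=\binom0{I_q}$. Conjugation by $\diag(I_q,h)$ preserves the form \eqref{step} and replaces $\zeta$ by $h\zeta$. So we may assume that $\zeta=\binom0{I_q}$.

By Statement 2, $g'=\sigma\diag(I_{p-m},g_0)$ with $\sigma\in\cS_p$. Since $g\in\EL(n,R)$, it follows that $\diag(I_{n-m},g_0)\in\EL(n,R)$. By (V3), $g_0\in\EL(m,R)$, and so $g_0$ is a product of $K$ unitriangular matrices. By Statement 4, the matrix $a=\diag(I_{q-m},g_0)$ belongs to $\cS_q$. Inserting Statement 3 into \eqref{step}, we obtain
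\[
g=L(*)U(*)L(*)\diag(a,\sigma)U(*).
\]
By Statement 1, $g\in\cS_n$.
\end{proof}

{\bf Proof of Theorem \ref{three}.} Let $\cR$ have dimension $\le d$, and set $s=\lfloor d/2\rfloor+1$ and $m=s+1$. We need three known results.
\begin{itemize}
\item The Bass stable rank of $\cR$ is $\le s$. See \cite[Theorem 1.1]{B2} for Stein spaces and \cite{CS} for Banach algebras.
\item The path component of $I$ in $\SL(n,\cR)$ is $\EL(n,\cR)$. See \cite{IK1} and \cite[Lemma 7.1]{M}, respectively.
\item There is a number $K$, depending only on $d$, such that each element of $\EL(m,\cR)$ is a product of $K$ unitriangular matrices. See \cite{IK1} and \cite[Theorem 1.1]{B1}, respectively, and also the survey \cite{HK}.\footnote{It is enough to know this for semisimple Banach algebras. A matrix of determinant one which is congruent to $I$ modulo the radical is the product of a lower unitriangular, a diagonal and an upper unitriangular matrix, and so it belongs to $\cS_m$ by Whitehead's lemma.}
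\end{itemize}
Set $n(d)=2Km+s$. Let $n\ge n(d)$, and let $A_t$, $0\le t\le1$, be a path in $\GL(n,\cR)$ from $I$ to a given matrix $A$. Then $\det A_t=e^{f_t}$ with a continuous path $f_t$ in $\cR$ starting at $0$. So $e^{-f_1/n}A\in\EL(n,\cR)$. By Lemma \ref{four}, this matrix is conjugate to an element of $\cS_n$. As in \cite{DK}, we write
\[
l_1u_1l_2u_2=l_1\cdot(u_1l_2u_1^{-1})\cdot(u_1u_2).
\]
The three factors are unipotent, and hence they are exponentials. Conjugation preserves exponentials, and the scalar $f_1/n$ can be added to one of the exponents. \qed

\medskip

{\bf Proof of Corollary \ref{values}.} All lower bounds follow from Theorems \ref{main} and \ref{banach}. The upper bounds in (ii) and (iii) are given by Theorem \ref{three}. For (i), recall that on a reduced Stein space of dimension $\le2$ each holomorphic map to $\SL(n,\C)$ is a product of five unitriangular holomorphic matrices (see \cite{IK2} for $n=2$, and \cite{B2,HKS} for all $n$). A product of five unitriangular matrices is a product of three exponentials \cite{DK,HKS}. The determinant is treated as in the preceding proof. \qed

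\end{document}
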